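# Quantifying Stopping Exactly with Soft Bremsstrahlung in High Energy Nuclear Collisions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a measure of stopping that meets all of Wong's requirements exactly for longitudinal motion, which no finite set of photon angles can do. It is an explicit integral of the soft bremsstrahlung amplitude, and this relation extends to arbitrary masses and transverse momenta. We show that the standard mean rapidity loss is also determined by photons in any angular window, and find the best possible asymptotic accuracy, including its constant. Finally, photon counting statistics determine the distribution of charged final states without a model of the mesons, and pair correlations give two-sided bounds on the coherent amplitude.

## 1. Introduction

How strongly two nuclei slow each other down decides how much energy and net charge they leave behind. The usual measure is the mean rapidity loss $\langle\delta y\rangle=y_0-\langle|y|\rangle$, where $y_0$ is the beam rapidity in the center of mass frame [1]. It is hard to obtain at a collider, because much of the net baryon number escapes the spectrometers. At RHIC the extrapolation into the unmeasured region allows values from 1.45 to 2.45 [2].

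Soft bremsstrahlung has long been proposed as an alternative [3, 4]. Wong [5] connected the two methods by defining a number $\mathcal S_W$ that can be computed either from the hadrons or from the photon intensity at one angle $\theta_{1/2}$. Three difficulties remained. The number equals $1/2$ only approximately for half-stopped distributions, and it does not determine $\langle\delta y\rangle$. Its relation to the photons assumes that all charges move along the beam. It also ignores the radiation of the produced mesons.

Wong et al. [6] later found that the mesons matter, and subtracted them by fitting a Monte Carlo model. Park and Wiedemann [7] showed that the angular distribution discriminates between stopping scenarios at the LHC, and observed that it is a superposition of plateaus in pseudorapidity. They compared longitudinal models and did not invert the relation.

Here we solve the inverse problem and address all three difficulties. We work throughout at leading order in the soft photon expansion. Photons see electric charge, so all distributions refer to net charge. Identifying this with baryon number is a separate assumption, as it is in [5].

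## 2. Quantifying Stopping or Transparency Exactly

We begin with the setting of [5], which we call the *longitudinal model*. Two nuclei of charge $Z$ collide, and the final charge moves along the beam with a symmetric, nonnegative distribution in $|y|\le y_0$. Angular brackets denote averages over this distribution, normalized to one. We impose Wong's requirements, with (iv) and (v) made stricter.

- (i) $\mathcal S=1$ if all charge ends at $y=0$.
- (ii) $\mathcal S=0$ if all charge keeps $|y|=y_0$.
- (iii) The transparency is $\mathcal T=1-\mathcal S$.
- (iv) $\mathcal S=1/2$ exactly whenever the distribution of $|y|$ is symmetric about $y_0/2$.
- (v) $0\le\mathcal S\le1$, and $\mathcal S$ strictly decreases when part of the charge is moved to larger $|y|$.
- (vi) $\mathcal S$ can be computed both from hadrons and from soft photons.

The simplest solution is

$$\mathcal S_1=\Big\langle\cos^2\frac{\pi y}{2y_0}\Big\rangle,\qquad \mathcal T_1=\Big\langle\sin^2\frac{\pi y}{2y_0}\Big\rangle. \tag{1}$$

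It is the first member of a family of solutions,

$$\mathcal S_M=\frac12\sum_{j=1}^M C_j\,\langle 1+\cos k_jy\rangle,\qquad k_j=\frac{(2j-1)\pi}{y_0},\qquad C_j=\frac{(2j-1)^{-2}}{\sum_{l=1}^M(2l-1)^{-2}}, \tag{2}$$

which converges to the standard measure. For every distribution,

$$\Big|\mathcal S_M-\frac{\langle\delta y\rangle}{y_0}\Big|\le\frac{2}{\pi^2M}. \tag{3}$$

To check these claims, put $x=\pi|y|/y_0$. Requirements (i)–(iii) follow from $\sum_jC_j=1$. Requirement (iv) holds because each $\cos(2j-1)x$ changes sign under $x\to\pi-x$.

For (v), the derivative of the averaged function is a negative multiple of

$$\sum_{j=1}^M\frac{\sin(2j-1)x}{2j-1}=\int_0^x\frac{\sin 2Mt}{2\sin t}\,dt .$$

On $(0,\pi/2]$ the arches of the integrand alternate in sign and shrink, so the integral is positive. The sum is symmetric about $\pi/2$, so it is positive on all of $(0,\pi)$.

For Eq. (3), compare Eq. (2) with

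$$1-\frac x\pi=\frac12+\frac4{\pi^2}\sum_{j\ge1}\frac{\cos(2j-1)x}{(2j-1)^2}.$$

The coefficients with $j>M$ sum to at most $1/(\pi^2M)$. Normalizing the first $M$ coefficients raises their sum by the same amount, which gives Eq. (3). Only (vi) remains.

## 3. How To Obtain $\mathcal S$ and $\mathcal T$ From the Angular Distribution

We now allow any final state. Particle $i$ has charge $q_i$ of either sign, rapidity $y_i$, azimuth $\phi_i$, and $w_i=p_{Ti}/m_{Ti}<1$. The photon has azimuth $\phi$ and pseudorapidity $\eta$, with $\cos\theta=\tanh\eta$. Define

$$\Phi=\frac1{2Z}\sum_iq_i\ln\big[\cosh(\eta-y_i)-w_i\cos(\phi-\phi_i)\big]-\frac12\ln\big[\cosh(\eta-y_0)\cosh(\eta+y_0)\big].$$

With polarization vectors $\partial_\eta k^\mu/k_T$ and $\partial_\phi k^\mu/k_T$, the soft photon theorem [8] reads

$$\frac{dN}{d\ln\omega\,d\eta\,d\phi}=\frac{\alpha Z^2}{\pi^2}\,Y,\qquad Y=(\partial_\eta\Phi)^2+(\partial_\phi\Phi)^2 . \tag{4}$$

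This gradient form is familiar from work on electromagnetic memory [9]. In the notation of [5], $Y=(\pi^2\sin^2\theta/\alpha Z^2)\,d^2I/d\omega\,d\Omega$.

Let $a(\eta)$ be the azimuthal average of $\partial_\eta\Phi$. The integral is elementary:

$$a(\eta)=\frac1{2Z}\sum_iq_iA_{w_i}(\eta-y_i)-\frac12\big[A_0(\eta-y_0)+A_0(\eta+y_0)\big],\qquad A_w(x)=\frac{\sinh x}{\sqrt{\cosh^2x-w^2}} . \tag{5}$$

Charge conservation makes $a$ decay exponentially at large $|\eta|$. In the longitudinal model, with $c=\tanh\eta$ and $v=\tanh y$,

$$a(\eta)=\langle h_\eta(y)\rangle-h_\eta(y_0),\qquad h_\eta(y)=\frac{c\,(1-v^2)}{1-c^2v^2}. \tag{6}$$

For $\eta>0$ the function $h_\eta$ decreases with $|y|$, so in this model $a=\sqrt Y$. Wong's $\mathcal S_W$ is $a$ at the angle $\theta_{1/2}$, divided by its value for full stopping.

**Result 1.** *For every final state and every real $k$,*

$$\frac1{2Z}\sum_iq_iF_k(w_i)\cos ky_i=\cos ky_0+\frac{\sinh(\pi k/2)}{\pi}\int_{-\infty}^\infty d\eta\;a(\eta)\sin k\eta , \tag{7}$$

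*where $F_k(w)={}_2F_1(ik/2,-ik/2;1;w^2)$. Moreover,*

$$\langle\delta y\rangle=\frac12\int_{-\infty}^\infty d\eta\,\operatorname{sgn}\eta\;a(\eta)+\frac1{2Z}\sum_iq_i\chi_i-\ln(1+e^{-2y_0}), \tag{8}$$

*where $0\le\chi_i\le\ln(1+e^{-2|y_i|})$ for all masses and transverse momenta.*

To derive Eq. (7), expand

$$A_w(x)=\tanh x-\sum_{n\ge1}\frac{(1/2)_n}{n!}\,\frac{w^{2n}}{2n}\,\frac{d}{dx}\operatorname{sech}^{2n}x .$$

For $w<1$ the differentiated series converges in $L^1$. We transform it term by term, using

$$\int dx\,e^{ikx}\operatorname{sech}^{2n}x=\frac{2^{2n-1}|\Gamma(n+ik/2)|^2}{\Gamma(2n)},\qquad |\Gamma(ik/2)|^2=\frac{2\pi}{k\sinh(\pi k/2)} .$$

This gives

$$\int dx\,e^{ikx}A_w'(x)=\frac{\pi k}{\sinh(\pi k/2)}\sum_{n\ge0}\frac{|(ik/2)_n|^2}{n!^2}\,w^{2n}=\frac{\pi k\,F_k(w)}{\sinh(\pi k/2)} .$$

Now differentiate Eq. (5), take its cosine transform, and integrate by parts. The result is Eq. (7).

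For Eq. (8), note that $A_w=L_w'$, where

$$L_w(x)=\ln\big(\cosh x+\sqrt{\cosh^2x-w^2}\big).$$

This function is even and equals $|x|+o(1)$ at large $|x|$. Hence

$$\frac12\int_{-X}^Xd\eta\,\operatorname{sgn}\eta\,A_w(\eta-y)=X-L_w(y)+o(1).$$

The terms in $X$ cancel by charge conservation. Setting $\chi_i=L_{w_i}(y_i)-|y_i|$ gives Eq. (8), and the bounds on $\chi_i$ follow from $|y|=L_1\le L_w\le L_0=\ln2\cosh y$.

Since $\cos k_jy_0=-1$, Eq. (7) settles requirement (vi). In the longitudinal model,

$$\boxed{\;\mathcal S_M=\frac1\pi\sum_{j=1}^MC_j\sinh\frac{\pi k_j}{2}\int_0^\infty d\eta\,\sqrt{Y(\eta)}\,\sin k_j\eta\;} \tag{9}$$

For a general final state, hadrons and photons still agree exactly if we replace $\cos k_jy$ by $F_{k_j}(w)\cos k_jy$ in Eq. (2), and $\sqrt Y$ by the odd part of $a$ in Eq. (9). The factor $F_k$ is known for each hadron. It increases from 1 at $w=0$ to $\sinh(\pi k/2)/(\pi k/2)$ at $w=1$, which is 1.15 for $k_1$ at RHIC.

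Equation (8) is simpler still: the area under the amplitude is the mean rapidity loss, up to a correction from charge near mid-rapidity. If the net charge distribution is nonnegative, with normalized rapidity density at most $n_{\max}$, then

$$0\le\frac1{2Z}\sum_iq_i\chi_i\le n_{\max}\int dy\,\ln(1+e^{-2|y|})=\frac{\pi^2}{12}\,n_{\max}. \tag{10}$$

Both identities are linear, so they also hold for event averages.

## 4. Difference Between Isolated Angles and an Angular Window

In this section we use the longitudinal model. We first show that the inexactness of $\mathcal S_W$ cannot be cured by adding finitely many detectors.

**Result 2.** *No function of the intensities at finitely many angles, linear or not, satisfies both (iv) and (v).*

Take distinct $\eta_1,\dots,\eta_N>0$; by symmetry other angles add nothing. The vectors $(a(\eta_1),\dots,a(\eta_N))$ produced by the distributions in (iv) form a convex set.

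Suppose this set lies in a hyperplane. Then some nontrivial combination $f=\sum_jb_jh_{\eta_j}$ has $f(y)+f(y_0-y)$ constant on $[0,y_0]$, and hence on the real line by analyticity. Since $f$ is even, it has period $2y_0$. It also vanishes at infinity, so $f=0$. This is impossible, because the $h_{\eta_j}$ have different poles in $v$.

The set therefore has an interior point. Take a distribution of type (iv) at that point, and return a small fraction of its charge to $|y|=y_0$. The new data still lie in the set, so (iv) forces $\mathcal S=1/2$. Requirement (v) forces $\mathcal S<1/2$, a contradiction.

A continuous range of angles is different: any window determines $\langle\delta y\rangle$ itself. Let the detector cover $c_-\le\cos\theta\le c_+$, with $0\le c_-<c_+\le1$. Let $D(\varepsilon)$ be the largest difference in $\langle\delta y\rangle$ between two distributions whose amplitudes satisfy $\int d\eta\,|a_1-a_2|\le\varepsilon$ over this window. For amplitude errors up to $\varepsilon/2$, the smallest worst-case error of any method of analysis is then $D(\varepsilon)/2$.

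We need Bernstein's theorem [10]. The error of the best uniform approximation to $|u|$ on $[-1,1]$ by polynomials of degree $2n$ is $(\beta+o(1))/2n$, with $\beta=0.28016\ldots$.

**Result 3.** *As $\varepsilon\to0$ at fixed energy and window,*

$$D(\varepsilon)=\frac{C+o(1)}{\ln(1/\varepsilon)},\qquad C=\frac{2\beta\,v_0\,\mathrm K(\kappa')}{\sqrt{1-v_0^2c_-^2}},\qquad \kappa'^2=\frac{1-v_0^2c_+^2}{1-v_0^2c_-^2}. \tag{11}$$

*Here $v_0=\tanh y_0$, and $\mathrm K(\kappa')$ is the complete elliptic integral of the first kind with modulus $\kappa'$.*

Logarithmic rates are typical of deconvolution [11]. The pairing of best approximation with moment matching used below comes from the estimation of nonsmooth functionals [12]. The elliptic substitution is classical [13].

*Change of variable.* Put

$$\Delta=c_+^2-c_-^2,\qquad z=\frac{\Delta\,v^2}{1-c_-^2v^2},\qquad \ell=\frac{c^2-c_-^2}{\Delta}\in[0,1].$$

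Then Eq. (6) becomes

$$c-h_\eta=\frac{c(1-c^2)}{\Delta}\,\frac{z}{1-\ell z}. \tag{12}$$

The physical range is $0\le z\le\kappa^2$, where $\kappa^2=1-\kappa'^2$. Write $z=\kappa^2\operatorname{sn}^2(t,\kappa)$, $K=\mathrm K(\kappa)$ and $K'=\mathrm K(\kappa')$. This maps the rectangle $0<\operatorname{Re}t<K$, $0<\operatorname{Im}t<K'$ conformally onto the upper half plane. Its top side goes to $z\ge1$, and the strip $|\operatorname{Im}t|<K'$ goes to $\mathbb C\setminus[1,\infty)$.

For real $t$, the function $G(t)=|y|$ is even and has period $2K$. It is smooth except for a corner at $t=0$, with slopes $\pm\sigma$, where $\sigma=v_0/\sqrt{1-v_0^2c_-^2}$.

Let $E_n$ be the error of the best uniform approximation to $G$ by cosine polynomials of degree $n$ in $\pi t/K$. The difference $G-(2\sigma K/\pi)|\sin(\pi t/2K)|$ is continuously differentiable. By Jackson's theorem [13] it can be approximated with error $o(1/n)$. Bernstein's theorem, with $u=\sin(\pi t/2K)$, then gives

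$$E_n=\frac{\beta\sigma K}{\pi n}\,(1+o(1)). \tag{13}$$

*Upper bound.* Let $p(t)$ be the best approximant. It is real on the three sides of the rectangle other than the top. By reflection it defines a function $g(z)$ analytic in $\mathbb C\setminus[1,\infty)$. The standard growth bound for trigonometric polynomials gives

$$|g|\le(y_0+E_n)\,e^{n\pi K'/K}.$$

A once-subtracted dispersion relation and Eq. (12) now yield

$$g(z)-g(0)=\frac1\pi\int_0^1d\ell\;W\,\frac{z}{1-\ell z}=\frac2\pi\int_{\rm window}d\eta\;W\,(c-h_\eta),\qquad W=\operatorname{Im}g(1/\ell+i0).$$

Hence

$$g(\kappa^2)-\langle g\rangle=\frac2\pi\int_{\rm window}d\eta\,W a .$$

This is an explicit estimator of $\langle\delta y\rangle$, with error at most $2E_n$. Since $\langle g\rangle$ is within $E_n$ of $\langle|y|\rangle$ for each distribution, we obtain, for all $n$ and $\varepsilon$,

$$D(\varepsilon)\le2E_n+\frac2\pi(y_0+E_n)\,e^{n\pi K'/K}\,\varepsilon . \tag{14}$$

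Set $\Lambda=\ln(1/\varepsilon)$ and $n=\lfloor K(\Lambda-2\ln\Lambda)/(\pi K')\rfloor$. The second term is $O(\Lambda^{-2})$, and the first is $(2\beta\sigma K'+o(1))/\Lambda$.

*Lower bound.* By the Hahn–Banach theorem there is a signed measure $\nu$ on $[0,K]$ of total variation one which annihilates all cosine polynomials of degree $n$ and has $\int G\,d\nu=E_n$. It annihilates constants, so its positive and negative parts $\nu_\pm$ each have mass $1/2$. Thus $2\nu_\pm$ are admissible distributions of $|y|$, and their rapidity losses differ by $2E_n$.

Fix $\tau<K'$. On $|\operatorname{Im}t|\le\tau$, the variable $z$ stays in a compact subset of $\mathbb C\setminus[1,\infty)$. There $z/(1-\ell z)$ is analytic and bounded uniformly in $\ell$, so its $j$th cosine coefficient is $O(e^{-j\pi\tau/K})$. Only the terms with $j>n$ survive integration against $\nu$. Using Eq. (12) and $\int_0^\infty d\eta\,(1-c^2)=1$, we find

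$$\int_{\rm window}d\eta\,|a_1-a_2|\le B_\tau\,e^{-n\pi\tau/K},$$

with $B_\tau$ independent of $n$. The right side is at most $\varepsilon$ for $n=K\Lambda/(\pi\tau)+O(1)$. Hence $D\ge(2\beta\sigma\tau+o(1))/\Lambda$. Letting $\tau\to K'$ proves Eq. (11).

The logarithm comes entirely from the corner of $|y|$ at $y=0$. The function averaged in $\mathcal S_M$ has no corner and is analytic in $t$, so its $E_n$ decreases geometrically. The argument leading to Eq. (14) then determines $\mathcal S_M$ from any window with an error bounded by a positive power of $\varepsilon$.

## 5. How To Remove the Meson Noise

We return to arbitrary final states and denote event averages by a bar. Section 3 needs the mean amplitude $\bar a$, whereas the inclusive photon yield gives $\overline Y$. The two are not simply related when the charges fluctuate. We first show that the photons nevertheless lose no information.

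**Result 4.** *Consider final states with finitely many massive particles, in which the net charge left at exactly the projectile velocity is less than $Z$. The unpolarized intensity $Y$ on any open set of directions determines the net charge at every velocity.*

Up to a constant,

$$\Phi=\frac1{2Z}\sum_me_m\ln(1-\mathbf n\cdot\mathbf v_m).$$

Here $\mathbf n$ is the photon direction, the $\mathbf v_m$ are distinct, and $e_m$ is the outgoing minus the incoming charge at $\mathbf v_m$. So $\Phi$ is real analytic on the sphere.

Suppose $\Phi_1$ and $\Phi_2$ give the same $Y$ on an open set. Put $U=\Phi_1+\Phi_2$ and $V=\Phi_1-\Phi_2$. The metric $d\eta^2+d\phi^2$ is conformal to that of the sphere, so $\nabla U\cdot\nabla V=0$ on the open set, and by analyticity everywhere. We claim that $U$ or $V$ is constant.

Assume $U$ is not constant. Its critical set is a real analytic set of dimension at most one. Such a set is a finite graph with an even number of arcs at each vertex [14], so every component is a point or contains a cycle. The function $U$ is constant on each component.

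Among the discs bounded by cycles, choose one that is minimal under inclusion. If there are no cycles, take the whole sphere. In this region $U$ has an extremum whose value differs from the boundary value, if there is a boundary. The critical component through this extremum lies inside the region, so by minimality it is a single point.

All gradient lines of $U$ near this isolated extremum converge to it. The function $V$ is constant along these lines. It is therefore constant near the point, and hence everywhere. This proves that $\Phi_2=\pm\Phi_1+\text{const}$.

Next, $\Phi$ determines the $e_m$. Choose a plane on which the nonzero $\mathbf v_m$ have distinct nonzero projections, with polar coordinates $(r_m,\psi_m)$. On the corresponding great circle, the $l$th Fourier coefficient of $\Phi$ is proportional to

$$\sum_me_m\zeta_m^l,\qquad \zeta_m=\frac{r_me^{i\psi_m}}{1+\sqrt{1-r_m^2}} .$$

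The $\zeta_m$ are distinct and nonzero. By the Vandermonde determinant, these sums vanish for all $l\ge1$ only if all the $e_m$ vanish. We apply this to $\Phi_2\mp\Phi_1$; the charge at rest is fixed by conservation. The choice $\Phi_2=-\Phi_1$ is excluded, because $e_m<0$ at the projectile velocity in both states. This completes the proof.

For a given final state, soft photons form a Poisson process with density (4). The law of a mixture of Poisson processes determines the law of its random density [15]. By Result 4, the full counting statistics in any open solid angle therefore determine the event-by-event distribution of $\mathcal S_M$ and $\langle\delta y\rangle$, with no assumption about the mesons.

This uniqueness gives no error estimate. For practical use we keep only the lowest two moments of $Y$. The count $N$ in a small angular cell obeys

$$\frac{\overline{N(N-1)}}{\overline N^{\,2}}=\frac{\overline{Y^2}}{\overline Y^{\,2}},$$

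so the variance of $Y$ is measurable from photon pairs. Such pairs separate coherent from fluctuating sources in intensity interferometry and in the cumulant analysis of flow [16], and we borrow that idea.

Assume that the ensemble is invariant under rotations about the beam and reflections in planes containing it. At a fixed direction, write

$$(\partial_\eta\Phi,\partial_\phi\Phi)=(\bar a+\xi_1,\ \xi_2).$$

Then $\bar\xi_1=\bar\xi_2=\overline{\xi_1\xi_2}=0$. Let $s_1,s_2$ be the variances of $\xi_1,\xi_2$, and define

$$R=4\bar a\,\overline{\xi_1|\xi|^2}+\overline{|\xi|^4}-(s_1+s_2)^2-2s_1^2-2s_2^2,\qquad u=\frac{\operatorname{Var}Y-R}{\overline Y^{\,2}} .$$

The remainder $R$ consists of third and fourth cumulants, and vanishes for Gaussian noise.

**Result 5.** *Let $P=\overline{(\partial_\eta\Phi)^2}-\overline{(\partial_\phi\Phi)^2}$ be the linearly polarized part of the yield. Then*

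$$2\bar a^4=(1-u)\,\overline Y^{\,2}+P^2. \tag{15}$$

*If the polarization is not measured,*

$$f(u)\le\frac{\bar a^2}{\overline Y}\le\sqrt{1-\frac u2},\qquad f(u)=\begin{cases}1-\sqrt{u/2},&u\le\frac12,\\[2pt] \sqrt{(1-u)/2},&\frac12\le u\le1,\\[2pt] 0,&u\ge1.\end{cases} \tag{16}$$

*Both bounds are attained by Gaussian noise vectors.*

Expanding the moments gives

$$\overline Y=\bar a^2+s_1+s_2,\qquad P=\bar a^2+s_1-s_2,\qquad u\,\overline Y^{\,2}=4\bar a^2s_1+2s_1^2+2s_2^2 .$$

These imply Eq. (15). Using $0\le P^2\le\overline Y^{\,2}$ gives the upper bound and the middle branch of $f$.

If $u\le1/2$, Eq. (15) gives $\bar a^2\ge\overline Y/2$, and hence $\bar a^2\ge s_2$. It follows that

$$u\,\overline Y^{\,2}\ge2(s_1+s_2)^2=2(\overline Y-\bar a^2)^2,$$

which is the first branch. The upper bound is attained at $s_2=0$. The three branches of $f$ are attained at $s_1=0$, $P=0$ and $\bar a=0$, respectively.

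The remainder can be bounded when $\xi$ is a sum of independent centered contributions $\xi^{(l)}$, such as resonances or locally neutral clusters. Cumulants then add, and

$$|R|\le\sum_l\Big(4|\bar a|\,\overline{|\xi^{(l)}|^3}+2\,\overline{|\xi^{(l)}|^4}\Big).$$

If every $|\xi^{(l)}|\le b$, this gives $|R|\le(4b\sqrt{\overline Y}+2b^2)\overline Y$. A single unit charge contributes at most $m_T/(2Zm)$ to the gradient of $\Phi$, so $b$ is of order $1/Z$ for small clusters.

The weight in Eq. (8) is positive for $\eta>0$. Bounds on $\bar a$ therefore integrate directly to bounds on the mean rapidity loss. The lower bound requires $\bar a\ge0$ for $\eta>0$. The upper bound $|\bar a|\le\sqrt{\overline Y}$ requires no knowledge of the sign or of $R$.

## 6. Examples

Table 1 uses Wong's test distributions, which are flat on $\lambda y_0\le|y|\le Ly_0$. The values of $\mathcal S_W$ are his, at RHIC energy. The others follow from Eq. (2) and are independent of energy. Already $\mathcal S_2$ is much closer to the standard measure than $\mathcal S_W$ is.

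| $L$ | $\lambda$ | $\mathcal S_W$ | $\mathcal S_1$ | $\mathcal S_2$ | $\langle\delta y\rangle/y_0$ |
|---|---|---|---|---|---|
| 1/2 | 0 | 0.876 | 0.818 | 0.776 | 0.750 |
| 1/3 | 1/5 | 0.926 | 0.832 | 0.761 | 0.733 |
| 1/2 | 1/3 | 0.700 | 0.628 | 0.583 | 0.583 |
| 2/3 | 1/3 | 0.498 | 1/2 | 1/2 | 1/2 |
| 3/4 | 1/2 | 0.229 | 0.314 | 0.368 | 0.375 |
| 1 | 3/4 | 0.018 | 0.050 | 0.080 | 0.125 |

*Table 1. Stopping measures for block distributions.*

For a realistic case, suppose that the net charge follows the net baryons measured at RHIC [2]. Their normalized density is at most about 0.07 for $|y|\le3$, and charge beyond that range has $\chi<e^{-6}$. The correction in Eq. (8) is then at most about 0.06, whatever the transverse momenta. This is 3% of the quoted rapidity loss.

For full angular coverage, the constant in Eq. (11) tends to $\pi\beta\simeq0.88$ at high energy. For a window from $3^\circ$ to $9^\circ$ at RHIC, the range of the design in [4], it is about 5.8. Large angles are what resolve the charge near $y=0$.

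Table 2 applies Eq. (16) to the means and standard deviations of the intensity at $\theta_{1/2}$ published in [6]. We set $R=0$, ignore sampling errors, and convert amplitudes to $\mathcal S_W$ for comparison.

| Events in [6] | Mean | Std. dev. | Uncorrected | Eq. (16) | Known $\mathcal S_W$ |
|---|---|---|---|---|---|
| UrQMD | 94.1 | 71.8 | 0.632 | 0.43–0.58 | 0.547 |
| Random mesons, partial stopping | 95.6 | 76.7 | 0.637 | 0.41–0.58 | 0.532 |
| Random mesons, full stopping | 269.2 | 120.2 | 1.069 | 0.88–1.04 | 1 |

*Table 2. Bounds obtained from two moments of the intensity. The known value in the first row refers to baryons. In the other rows the mesons carry no net charge.*

In each row the interval contains the known value and excludes the uncorrected one. It is wider than the fitted range 0.537–0.585 of [6], but it uses no meson multiplicities, spectra or net charge.

Several limitations remain. Equations (8) and (9) need coverage to pseudorapidities somewhat beyond $y_0$, which is difficult at a collider. Equation (14) applies to any window, but only in the longitudinal model, and the limit (11) may be approached slowly. Equation (16) needs control of $R$. Decay photons and detector backgrounds must be subtracted before any of these relations is used.
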